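\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\clsp}{\operatorname{\overline{span}}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Stabilization of Fell bundles without Haar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

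\begin{abstract}
Let $\B$ be a separable upper-semicontinuous Fell bundle over an arbitrary second-countable locally compact Hausdorff groupoid. We prove that $\K\otimes\B$ is isomorphic to the Fell bundle of an untwisted partial action, which is an action exactly when $\B$ is saturated. This removes both the Haar system and saturation from the stabilization theorem of Ionescu, Kumjian, Sims and Williams. The range map of the groupoid need not even be open. As a step in the proof we show that a second-countable locally compact Hausdorff groupoid with open range map always has a Haar system, as conjectured by Deitmar.
\end{abstract}

\maketitle

\section{Introduction}

A Fell bundle over a groupoid is an action of the groupoid by Hilbert bimodules. Actions by isomorphisms are much better understood, and a stabilization theorem says that up to Morita equivalence there is no difference between the two. The prototype is the theorem of Packer and Raeburn on twisted actions of groups \cite{PR}.

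Building on work of Kumjian \cite{Kum} and Muhly \cite{Muh}, Ionescu, Kumjian, Sims and Williams \cite{IKSW} proved such a theorem for second-countable saturated Fell bundles over second-countable locally compact Hausdorff groupoids with a Haar system. Other approaches appear in \cite{BMZ} and \cite{Duw}, and consequences for exact groupoids in \cite{LaL}. All of these use the Haar system in an essential way: the new action lives on the compact operators on a module of square-integrable sections. Unsaturated bundles lead to partial actions. Over groups, Exel \cite{Exe97} described stable separable Fell bundles by twisted partial actions. For countable groups the twist can be removed by a result of Sehnem (see \cite[Chapter~27]{Exe17}), and Abadie, Buss and Ferraro \cite{ABF} showed that every Fell bundle over a locally compact group is strongly equivalent to the bundle of a partial action. Over groupoids, Buss, Holkar and Meyer \cite[Theorem~3.34]{BHM} recently characterized the bundles of \emph{twisted} partial actions.

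Our main result (Theorem~\ref{thm:main}) needs neither a Haar system nor saturation. If $G$ is any second-countable locally compact Hausdorff groupoid and $\B$ is any separable Fell bundle over $G$, with restriction $\A$ to the unit space, then there is a partial action $\alpha$ of $G$ on $\K\otimes\A$ such that
\[
\K\otimes\B\cong(\K\otimes\A)\rtimes_\alpha G .
\]
This covers groupoids whose range map is not open, which cannot carry a Haar system. Isotropy subgroupoids and reductions to closed non-invariant sets are often of this kind, and there are even transitive examples \cite{Bun}. The Hausdorff hypothesis cannot be dropped \cite[\S7]{BM}.

The proof has two parts. In the first we show that $G$ has a Haar system whenever its range map is open (Theorem~\ref{thm:haar}). The question was raised by Williams \cite{Wil16}. Deitmar \cite{Dei} conjectured this answer and showed that it fails without second countability.\footnote{The statement also appears in \cite{BBD}, but we know of no earlier proof of existence. Blanchard's theorem \cite[Proposition~3.9]{Bla} supplies continuous families of measures with full support, and these need not be invariant.} Known cases include group bundles \cite[Lemma~1.3]{Ren91} and groupoids equivalent to one with a Haar system \cite{Wil16}. Ishiki \cite{Ish} has solved a related selection problem for compact metric spaces. We start from the covering numbers of Haar and Weil \cite{Wei}, normalize them locally, and then iterate an averaging operation like the one used in \cite{Wil16}.

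In the second part we write an arbitrary $G$ as a proper quotient of a groupoid $H$ of closed sets, modelled on the bundle of closed subgroups in \cite{Ren91}. The range map of $H$ is open, so $H$ has a Haar system. Coefficients of the regular representation of $H$ restrict to positive-definite sections over $G$, but these are discontinuous. We correct them by repeated use of a Hahn--Banach argument, in the spirit of Renault's passage from Borel to topological amenability \cite{Ren15}. The outcome is a substitute for the module of square-integrable sections, from which the action is defined by the formula of \cite{Kum,Muh,IKSW}.

\section{Background about groupoids and Fell bundles}

All groupoids are second countable, locally compact and Hausdorff. We do not assume that the range and source maps $r,s$ are open. The unit space of $G$ is denoted by $X$, and $G^x=r^{-1}(x)$, $G_x=s^{-1}(x)$. Fix a metric $d$ for the topology of $G$ whose closed balls are compact, and let $K_n$ be the closed ball of radius $n$ about a fixed unit. For $\rho>0$ put
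\[
u_\rho(g)=\max\Bigl\{0,\min\Bigl\{1,\;2-\tfrac{2}{\rho}\bigl(d(g,r(g))+d(g,s(g))\bigr)\Bigr\}\Bigr\}.
\]
Then $u_\rho=1$ near $X$, and $r$ and $s$ are proper on $\supp u_\rho$. If $\rho_n\to0$, $t_n\in\supp u_{\rho_n}$, and $r(t_n)$ or $s(t_n)$ converges to $x$, then $t_n\to x$. By compactness it follows that for $f\in C_c(G)$,
\begin{equation}\label{eq:uc}
\sup\{\,|f(g)-f(gt)|:t\in\supp u_\rho,\ s(g)=r(t)\,\}\to0\quad\text{as }\rho\to0.
\end{equation}

A \emph{system} on $G$ is a family $\mu=(\mu^x)_{x\in X}$ of positive Radon measures, possibly zero, such that $\supp\mu^x\subseteq G^x$ and $\mu(f)\colon x\mapsto\mu^x(f)$ is continuous for each $f\in C_c(G)$. Integrals of compactly supported continuous functions then also depend continuously on parameters. A system is \emph{full} if $\supp\mu^x=G^x$ for all $x$, and \emph{invariant} if $g\mu^{s(g)}=\mu^{r(g)}$ for all $g$. A \emph{Haar system} is a full invariant system. By Blanchard's theorem, a full system exists if and only if $r$ is open (\cite[Proposition~3.9]{Bla}; see \cite[Lemma~2.3]{Wil16}).

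All Banach bundles are upper semicontinuous. We use three standard facts; see \cite[Appendix~A]{MW} and \cite[Appendix~C]{Wil07}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} A compactly supported continuous section over a closed subset of the base has a compactly supported continuous extension. If its supremum norm is less than $M$, a cut-off makes the norm of the extension at most $M$.
\item\label{B2} A fibrewise dense vector space of sections with upper-semicontinuous norms determines a unique Banach bundle topology for which these sections are continuous.
\item\label{B3} A map $F$ into a bundle is continuous at $y$ if for every $\eps>0$ there is a continuous map $F'$, with values in the same fibres, such that $\|F-F'\|<\eps$ near $y$. So continuity of a uniformly bounded fibrewise linear or bilinear map can be checked on families of continuous sections with fibrewise dense span.
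\end{enumerate}

Fell bundles $\B\to G$ are as in \cite{BHM}, and need not be saturated. We write $B(g)$ for the fibres, $\A$ for the $C^*$-bundle $\B|_X$ with fibres $A(x)$, and $A=\Gamma_0(X;\A)$. Let $I_g=\clsp B(g)B(g)^*$, an ideal of $A(r(g))$. Then $\B$ is \emph{saturated} if $I_g=A(r(g))$ for all $g$. It is \emph{separable} if some countable subset of $\Gamma_c(G;\B)$ has dense values in every fibre. Second-countable bundles are separable. With $\K=\K(\ell^2)$, matrix operations make $M_N(\B)$ and $\K\otimes\B$ into Fell bundles over $G$. Given a continuous homomorphism $H\to G$, we write $\Gamma_c(H;\B)$ for the compactly supported continuous sections of the pull-back of $\B$.

A \emph{partial action} of $G$ on a $C^*$-bundle $\D\to X$ consists of ideals $D_g\subseteq D(r(g))$ and $*$-isomorphisms $\alpha_g\colon D_{g^{-1}}\to D_g$ with the following properties \cite{BHM}: $\alpha_x$ is the identity of $D(x)$; $\alpha_{gh}$ extends the composite partial map $\alpha_g\circ\alpha_h$; each element of $D_g$ lies on a continuous section of $r^*\D$ with values in the given ideals; and $(g,T)\mapsto\alpha_g(T)$ is continuous. If $D_g=D(r(g))$ for all $g$, this is an action, that is, a groupoid dynamical system. The Fell bundle $\D\rtimes_\alpha G$ is $\{(T,g):T\in D_g\}\subseteq r^*\D$, with operations
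\[
(T,g)(T',h)=\bigl(\alpha_g(\alpha_g^{-1}(T)T'),gh\bigr),\qquad (T,g)^*=(\alpha_g^{-1}(T^*),g^{-1}).
\]

Suppose for the moment that $G$ has a Haar system $\lambda$, and let $\lambda_x$ be the measure on $G_x$ obtained from $\lambda^x$ by inversion. Then $\Gamma_c(G;\B)$ is a $*$-algebra with $f^*(g)=f(g^{-1})^*$ and $(f*f')(g)=\int f(gh^{-1})f'(h)\,d\lambda_{s(g)}(h)$ \cite{MW,BHM}. Let $E(x)$ be the Hilbert $A(x)$-module obtained by completing $\Gamma_c(G_x;\B)$ for $\langle\xi,\eta\rangle=\int\xi(k)^*\eta(k)\,d\lambda_x(k)$, and write $f_x=f|_{G_x}$. For $b\in B(g)$, the formula $(\xi\cdot b)(k)=\xi(kg^{-1})b$ defines a map $E(r(g))\to E(s(g))$ of norm at most $\|b\|$. Invariance of $\lambda$ gives
\begin{equation}\label{eq:coef}
\langle f_{r(g)}\cdot b,\;f'_{r(h)}\cdot c\rangle=b^*\,(f^**f')(gh^{-1})\,c
\end{equation}
for $b\in B(g)$, $c\in B(h)$ and $s(g)=s(h)$. If $g$ or $h$ is a unit, the corresponding factor may be omitted on both sides. Omitting $c$ and taking $b=(f^**f')(g)$, we get
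\begin{equation}\label{eq:cs}
\|(f^**f')(g)\|\le\|f_{r(g)}\|\,\|f'_{s(g)}\|.
\end{equation}

For any $G$, a section $\Psi$ of $\B$ is \emph{positive definite} if $\Psi(g^{-1})=\Psi(g)^*$ and $\sum_{i,j}b_i^*\Psi(g_ig_j^{-1})b_j\ge0$ for all $x\in X$ and all finite families $g_i\in G_x$, $b_i\in B(g_i)$. This property passes to pull-backs. When there is a Haar system, \eqref{eq:coef} shows that every $f^**f$ is positive definite.

\section{Existence of Haar systems}

In this section, up to Theorem~\ref{thm:haar}, we assume that $r$ is open. Thus if $x_n\to r(g)$, then there are $g_n\in G^{x_n}$ with $g_n\to g$. We first construct systems that are nearly invariant, and then make them converge.

Let $\varphi=u_\sigma$ for some $\sigma>0$. A finite positive measure $m$ on $G^x$ \emph{covers} $f\in C_c(G^x)^+$ if $f(k)\le\int\varphi(g^{-1}k)\,dm(g)$ for all $k\in G^x$. Let $I^x(f)=I^x_\varphi(f)$ be the infimum of the total masses of such measures. It is finite by compactness of $\supp f$. Plainly $I^x$ is monotone, subadditive and positively homogeneous, $I^x(f)\ge\sup f$, and
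\begin{equation}\label{eq:Iinv}
I^{s(g)}\bigl(f(g\,\cdot)\bigr)=I^{r(g)}(f).
\end{equation}
We apply $I^x$ to functions on $G$ by restriction.

\begin{lemma}\label{lem:cover}
Let $f\in C_c(G)^+$.
\begin{enumerate}[label=\upshape(\alph*)]
\item The function $x\mapsto I^x(f)$ is continuous.
\item Let $\chi_1,\dots,\chi_l\in C_c(G)^+$ satisfy $\sum_j\chi_j\le1$ and $|\chi_j(g)-\chi_j(gt)|\le\eps/l$ whenever $t\in\supp\varphi$. Then $\sum_jI^x(\chi_jf)\le(1+\eps)I^x(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_n\to x$ and $K=\supp f$. A covering measure remains one after restriction to the compact set $L=K(\supp\varphi)^{-1}$.

Let $c>I^x(f)$. Take a measure on $L\cap G^x$ of mass less than $c$ that covers $f$. After adding a small finitely supported measure, the covering inequality is strict on $K\cap G^x$. By uniform continuity we may then replace the measure by a finite sum $\sum_ic_i\delta_{g_i}$ of mass less than $c$, keeping the inequality strict there. Choose $g_{i,n}\in G^{x_n}$ converging to $g_i$. Then $\sum_ic_i\delta_{g_{i,n}}$ covers $f$ on $G^{x_n}$ for large $n$, since otherwise points of failure would cluster in $K\cap G^x$ and contradict strictness. So $\limsup I^{x_n}(f)\le I^x(f)$.

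For the other inequality, pass to a subsequence and choose covering measures $m_n$ on $L\cap G^{x_n}$ whose masses tend to $\liminf I^{x_n}(f)$ and which converge weakly to a measure $m$ on $L\cap G^x$. Given $k\in G^x$, choose $k_n\in G^{x_n}$ with $k_n\to k$. Extend $(g,k)\mapsto\varphi(g^{-1}k)$ continuously to $G\times G$ and pass to the limit in $f(k_n)\le\int\varphi(g^{-1}k_n)\,dm_n(g)$. This shows that $m$ covers $f$. So $I^x(f)\le\liminf I^{x_n}(f)$.

(b) If $m$ covers $f$, then $(\chi_j+\eps/l)m$ covers $\chi_jf$. Sum over $j$.
\end{proof}

Now fix $\rho>0$ and write $u=u_\rho$. As $\sigma\to0$, the functionals $I^x_\varphi$ may grow at very different rates in different parts of a single fibre. We compensate with a weight on the unit space. The point of the next lemma is that its bounds do not depend on $\varphi$.

\begin{lemma}\label{lem:weight}
There are constants $M_K$, indexed by the compact subsets of $G$, with the following property. For each $\varphi=u_\sigma$ and each compact $C\subseteq X$ there is $a\in C_c(X)^+$ such that the functionals $J^x(f)=I^x_\varphi(f\cdot(a\circ s))$ satisfy $J^x(u)\ge1/2$ for $x\in C$, and $J^x(f)\le M_K\|f\|_\infty$ for all $x\in X$ and all $f\in C_c(G)^+$ supported in $K$.
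\end{lemma}

\begin{proof}
For $b\in C_c(X)^+$ put $Tb(x)=I^x(u\cdot(b\circ s))$. Then $Tb\in C_c(X)^+$ by Lemma~\ref{lem:cover}(a), $T$ is sublinear, and $Tb\ge b$. Choose $\psi\in C_c(X)^+$ equal to $1$ on $C$, then $\eta>0$ with $\eta T\psi\le1$, and then an integer $N\ge1/\eta$. Define
\[
a_0=0,\qquad a_{l+1}=a_l+\eta\,\psi\cdot\max\{1-Ta_l,0\},\qquad a=a_N .
\]
If $x\in C$ and $Ta(x)<1/2$, then $Ta_l(x)<1/2$ for all $l\le N$. So every step adds at least $\eta/2$ at $x$, and $Ta(x)\ge a(x)\ge1/2$. This contradiction proves the lower bound.

Call a compact set $L\subseteq G$ \emph{small} if $u(k^{-1}k')=1$ for all $k,k'\in L$ with $r(k)=r(k')$. Let $0\le f\le1$ be supported in a small set $L$. We claim that $J^x(f)\le2$. This is clear if $a\circ s$ vanishes on $L\cap G^x$. Otherwise, let $l<N$ be the largest index such that $a_{l+1}(s(k))\ne a_l(s(k))$ for some $k\in L\cap G^x$, and fix such a $k$. Then $Ta_l(s(k))<1$, so $Ta_{l+1}(s(k))\le Ta_l(s(k))+\eta T\psi(s(k))\le2$. By the maximality of $l$, on $G^x$ we have
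\[
f\cdot(a\circ s)=f\cdot(a_{l+1}\circ s)\le u(k^{-1}\,\cdot)\cdot(a_{l+1}\circ s).
\]
Hence $J^x(f)\le Ta_{l+1}(s(k))\le2$ by \eqref{eq:Iinv}. Every point of $G$ has a small neighbourhood. If $K$ is covered by the interiors of $p$ small sets, a partition of unity shows that $M_K=2p$ works.
\end{proof}

Let $G*G=\{(g,k):r(g)=r(k)\}$. For $F\in C_c(G*G)$ and a system $\mu$, put
\[
\delta_F(\mu)=\sup_{g\in G}\Bigl|\int F(g,gk)\,d\mu^{s(g)}(k)-\int F(g,k)\,d\mu^{r(g)}(k)\Bigr|.
\]
A sequence $(\mu_n)$ of systems is \emph{asymptotically invariant} if $\sup_{n,x}\mu_n^x(K)<\infty$ for each compact $K$, and $\delta_F(\mu_n)\to0$ for each $F\in C_c(G*G)$.

\begin{proposition}\label{prop:asym}
There is an asymptotically invariant sequence $(\nu_n)$ such that, for each compact $C\subseteq X$, we have $\inf_{x\in C}\nu_n^x(u)\ge1/4$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\kappa$ be a full system, and fix $n$. Choose finitely many $\chi_j,\chi'_j\in C_c(G)^+$ such that $\sum_j\chi_j\le1$ with equality on $K_n$, $\chi_j'=1$ on $\supp\chi_j$, and $\supp\chi'_j$ has diameter less than $1/n$. By \eqref{eq:uc} there is $\varphi$ for which Lemma~\ref{lem:cover}(b) applies with $\eps=1/n$. Let $J_n$ be given by Lemma~\ref{lem:weight} for this $\varphi$ and $C=X\cap K_n$. Define
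\[
\nu_n^x(f)=\sum_jJ_n^x(\chi_j)\,\frac{\kappa^x(\chi_j'f)}{\kappa^x(\chi_j')},
\]
where the $j$th term is zero for $x$ outside the compact set $r(\supp\chi_j)$. The denominator is positive near that set, so $\nu_n$ is a system.

Let $f\in C_c(G)^+$ be supported in $K_p$, let $n\ge p$, and let $\omega$ be the modulus of continuity of $f$ at scale $1/n$. Both $J_n^x(\chi_jf)$ and the $j$th term of $\nu_n^x(f)$ lie between $J_n^x(\chi_j)$ times the minimum and $J_n^x(\chi_j)$ times the maximum of $f$ on $\supp\chi_j'$. Only those $j$ with $\supp\chi_j'\subseteq K_{p+1}$ contribute. For these, $\sum_jJ_n^x(\chi_j)\le2M_{K_{p+2}}$, by Lemma~\ref{lem:cover}(b) applied with a cut-off equal to $1$ on $K_{p+1}$. Also $J_n^x(f)\le\sum_jJ_n^x(\chi_jf)\le(1+1/n)J_n^x(f)$. Therefore
\begin{equation}\label{eq:close}
|\nu_n^x(f)-J_n^x(f)|\le2M_{K_{p+2}}\,\omega+M_{K_p}\|f\|_\infty/n\qquad(x\in X).
\end{equation}
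The uniform bounds on compact sets follow. So does the lower bound, on taking $f=u\cdot(\psi\circ r)$ with $\psi\in C_c(X)^+$ equal to $1$ on $C$.

Finally let $F\in C_c(G*G)^+$. Extend $F$ and $(g,k)\mapsto F(g,gk)$ to functions $F_1,F_2\in C_c(G\times G)^+$. The functions $F_i(g,\cdot)$ are bounded and equicontinuous with a common compact support, so \eqref{eq:close} tends to $0$ uniformly over them. By \eqref{eq:Iinv}, $J_n^{s(g)}(F_2(g,\cdot))=J_n^{r(g)}(F_1(g,\cdot))$. Hence $\delta_F(\nu_n)\to0$.
\end{proof}

Fix such a sequence. Put $w_n(x)=\nu_n^x(u)$ and $h_n=1/\max\{w_n,1/4\}$. These functions are continuous, $h_n\le4$, and $h_nw_n=1$ on any given compact set for large $n$. Applying asymptotic invariance to $\psi(g)u(g^{-1}k)$ with $\psi\in C_c(G)$ gives
\begin{equation}\label{eq:w}
\int u(g^{-1}k)\,d\nu_n^{r(g)}(k)-w_n(s(g))\to0\quad\text{uniformly for $g$ in compact sets.}
\end{equation}
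The $h_n$ need not be equicontinuous on $X$. The next lemma uses only their behaviour along orbits.

\begin{lemma}\label{lem:slow}
Let $(\mu_m)$ be asymptotically invariant, let $F\in C_c(G*G)$, and put $F^{(n)}(g,k)=F(g,k)h_n(s(k))$. Then $\delta_{F^{(n)}}(\mu_m)\to0$ as $m,n\to\infty$.
\end{lemma}

\begin{proof}
Let $\supp F\subseteq K\times K$ with $K$ compact, and let $\eps>0$. By \eqref{eq:w} and the uniform continuity of $(k,t)\mapsto u(k^{-1}t)$ on compact sets, there are $\eta>0$ and $n_0$ such that $|h_n(s(k))-h_n(s(k'))|\le\eps$ whenever $n\ge n_0$, $k,k'\in K$, $r(k)=r(k')$ and $d(k,k')<\eta$. Take a finite partition of unity $(\chi_j)$ on $K$ with supports of diameter less than $\eta$. For $n\ge n_0$ and $g\in G$, let $c_j$ be a value of $h_n\circ s$ on $G^{r(g)}\cap K\cap\supp\chi_j$, or $0$ if this set is empty. Then
\[
\Bigl|F^{(n)}(g,k)-\sum_jc_jF(g,k)\chi_j(k)\Bigr|\le\eps|F(g,k)|\qquad(k\in G^{r(g)}).
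\]
With $F_j(g,k)=F(g,k)\chi_j(k)$, we obtain
\[
\delta_{F^{(n)}}(\mu_m)\le2\eps\|F\|_\infty\sup_{x}\mu_m^x(K\cup K^{-1}K)+4\sum_j\delta_{F_j}(\mu_m).
\]
The $F_j$ do not depend on $m$ or $n$, so the lemma follows.
\end{proof}

For a system $\mu$, define
\[
(P_n\mu)^x(f)=\iint f(gk)\,h_n(s(k))\,u(k^{-1})\,d\mu^{s(g)}(k)\,d\nu_n^x(g).
\]

\begin{lemma}\label{lem:avg}
\begin{enumerate}[label=\upshape(\alph*)]
\item For every system $\mu$, $(P_n\mu)_n$ is an asymptotically invariant sequence of systems.
\item If $(\mu_m)$ is asymptotically invariant and $f\in C_c(G)$, then $\|(P_n\mu_m)(f)-\mu_m(f)\|_\infty\to0$ as $m,n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $Qf(g)=\int f(gk)u(k^{-1})\,d\mu^{s(g)}(k)$ preserves $C_c(G)$ and commutes with left translations. Acting in the second variable, it also preserves $C_c(G*G)$. So $\tau_n(f)=\nu_n(Qf)$ defines systems with $\delta_F(\tau_n)=\delta_{QF}(\nu_n)$, and $(\tau_n)$ is asymptotically invariant. Now $P_n\mu=(h_n\circ s)\tau_n\le4\tau_n$, and $\delta_F(P_n\mu)=\delta_{F^{(n)}}(\tau_n)\to0$ by Lemma~\ref{lem:slow}.

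(b) Let $F(g,k)=f(k)u(k^{-1}g)$. It vanishes unless $g$ lies in the compact set $K=(\supp f)(\supp u)$. The integrand defining $P_n\mu_m$ is $F^{(n)}(g,gk)$. By Fubini's theorem, $(P_n\mu_m)^x(f)$ therefore differs by at most $\nu_n^x(K)\,\delta_{F^{(n)}}(\mu_m)$ from
\[
\int f(k)\,h_n(s(k))\Bigl(\int u(k^{-1}g)\,d\nu_n^{x}(g)\Bigr)d\mu_m^x(k).
\]
By \eqref{eq:w}, the factor multiplying $f(k)$ tends to $1$ uniformly on $\supp f$. Lemma~\ref{lem:slow} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:haar}
A second-countable locally compact Hausdorff groupoid has a Haar system if and only if its range map is open.
\end{theorem}

\begin{proof}
Necessity holds because a Haar system is full. Suppose that $r$ is open, and fix $u=u_\rho$ and a compact set $C\subseteq X$. We first find an invariant system $\lambda$ with $\lambda^x(u)>0$ on $C$.

Choose sequences $(f_i)$ in $C_c(G)$ and $(F_i)$ in $C_c(G*G)$ which contain, for each $p$, uniformly dense subsets of the functions supported in $K_p$ and in $K_p\times K_p$ respectively. Include among the $f_i$ a nonnegative function equal to $1$ on $K_p$ for each $p$, and arrange that $f_1=u$ on $r^{-1}(C)$. Call a system $\mu$ \emph{$l$-good} if, for all $i\le l$,
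\[
\delta_{F_i}(\mu)<2^{-l}\quad\text{and}\quad\limsup_n\|(P_n\mu)(f_i)-\mu(f_i)\|_\infty<2^{-l-3}.
\]
By Lemma~\ref{lem:avg}(b), all but finitely many terms of any asymptotically invariant sequence are $l$-good. In particular there is a $1$-good term $\mu_1$ of $(\nu_n)$ with $\mu_1(f_1)\ge1/4$ on $C$. Suppose that $\mu_l$ is $l$-good. By Lemma~\ref{lem:avg}(a) we can take $n$ so large that $\mu_{l+1}=P_n\mu_l$ is $(l+1)$-good and
\[
\|\mu_{l+1}(f_i)-\mu_l(f_i)\|_\infty<2^{-l-3}\qquad(i\le l).
\]
Then $\mu_l(f_i)$ converges uniformly for each $i$. Hence $\sup_{l,x}\mu_l^x(K_p)<\infty$ for each $p$, and $\mu_l(f)$ converges uniformly for every $f\in C_c(G)$. The limit is a system $\lambda$. It satisfies $\delta_{F_i}(\lambda)=0$ for all $i$, so it is invariant, and $\lambda^x(u)\ge1/4-1/8$ on $C$.

For each $p$, let $\lambda_{(p)}$ be such a system for $u=u_{1/p}$ and $C=X\cap K_p$, scaled so that $\sup_x\lambda_{(p)}^x(K_p)\le2^{-p}$. The sum of these is an invariant system whose measure at $x$ charges every neighbourhood of $x$. By invariance, its measure at $r(g)$ charges every neighbourhood of $g$. So it is a Haar system.
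\end{proof}

\section{Main result and applications}

We begin with a Fell bundle version of Godement's approximation of positive-definite functions by convolution squares \cite{God}.

\begin{lemma}\label{lem:square}
Let $\B$ be a Fell bundle over a groupoid $G$ with a Haar system $\lambda$. If $\Psi\in\Gamma_c(G;\B)$ is positive definite and $\eps>0$, then there is $\zeta\in\Gamma_c(G;\B)$ with $\|\zeta^**\zeta-\Psi\|_\infty<\eps$.
\end{lemma}

\begin{proof}
Using an approximate identity of $A$ and \ref{B1}, choose $v\in\Gamma_c(G;\B)$ with $\|v\|_\infty\le1$ and $\|\Psi(g)v(s(g))-\Psi(g)\|<\eps/3$ for all $g$. By upper semicontinuity and the compactness argument behind \eqref{eq:uc}, there is $\rho$ such that $\|\Psi(gh^{-1})v(h)-\Psi(g)\|<\eps/3$ whenever $h\in\supp u_\rho$ and $s(g)=s(h)$. Put $e(h)=u_\rho(h)v(h)/\lambda_{s(h)}(u_\rho)$. Then $\|\Psi*e-\Psi\|_\infty\le\eps/3$. Taking adjoints gives $\|e^**\Psi-\Psi\|_\infty\le\eps/3$. Since $\int\|e(h)\|\,d\lambda_x(h)\le1$ for all $x$, it follows that
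\[
\|e^**\Psi*e-\Psi\|_\infty\le2\eps/3.
\]

Let $T_x$ be left convolution by $\Psi$ on $\Gamma_c(G_x;\B)$. It is symmetric, and
\[
\langle\xi,T_x\xi\rangle=\iint\xi(g)^*\Psi(gh^{-1})\xi(h)\,d\lambda_x(g)\,d\lambda_x(h)\ge0,
\]
as one sees by approximating $\lambda_x$ on $\supp\xi$ by finitely supported measures. The inequality $a^*cb+b^*c^*a\le\|c\|(a^*a+b^*b)$ gives $\langle\xi,T_x\xi\rangle\le M\langle\xi,\xi\rangle$ with $M=\sup_y\int\|\Psi(g)\|\,d\lambda^y(g)$. So $T_x$ extends to an adjointable operator on $E(x)$ with $0\le T_x\le M$. Choose a real polynomial $p$ with $|p(t)^2-t|\le\eta$ on $[0,M]$, and put $\zeta=p(\Psi)*e$. By \eqref{eq:cs},
\[
\|\zeta^**\zeta-e^**\Psi*e\|_\infty\le\sup_{x,y}\|e_y\|\,\|(p(T_x)^2-T_x)e_x\|\le\eta\sup_x\|e_x\|^2 .
\]
This is less than $\eps/3$ for small $\eta$.
\end{proof}

From now on $G$ is arbitrary and $\B$ is a separable Fell bundle over $G$. Let $\F$ be the compact metrizable space of closed subsets of $G$ with the Fell topology \cite{Fel}. Here $S_n\to S$ means that every point of $S$ is a limit of points $k_n\in S_n$, and that every limit of such points along a subsequence lies in $S$. Define
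\begin{align*}
H&=\{(g,S)\in G\times\F:\ \{r(g),g\}\subseteq S\subseteq G^{r(g)}\},\\
H'&=\{(g,S,T)\in H\times\F:\ S\subseteq T\subseteq G^{r(g)}\}.
\end{align*}
These are groupoids with $(g,S)(h,g^{-1}S)=(gh,S)$ and $(g,S)^{-1}=(g^{-1},g^{-1}S)$, and with the same rules for $T$. Consider the homomorphisms
\begin{gather*}
\pi(g,S)=g,\qquad\pi_1(g,S,T)=(g,S),\qquad\pi_2(g,S,T)=(g,T),\\
\iota(g)=(g,G^{r(g)}),\qquad\iota'(g,S)=(g,S,G^{r(g)}).
\end{gather*}
They satisfy
\begin{equation}\label{eq:maps}
\pi\iota=\mathrm{id}_G,\qquad\pi_1\iota'=\mathrm{id}_H,\qquad\pi_2\iota'=\iota\pi .
\end{equation}

\begin{lemma}\label{lem:H}
The groupoids $H$ and $H'$ are second countable, locally compact and Hausdorff. The maps $\pi,\pi_1,\pi_2$ are continuous and proper, $\pi$ is injective on source fibres, and $\iota,\iota'$ are Borel. There are Haar systems on $H$ and $H'$ for which $\iota'$ maps each range fibre of $H$ onto a range fibre of $H'$ by a measure-preserving homeomorphism.
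\end{lemma}

\begin{proof}
The description of convergence shows that $H\subseteq G\times\F$ and $H'\subseteq G\times\F\times\F$ are closed, and that $g^{-1}S$ and $g^{-1}T$ vary continuously. This gives the first assertion and, as $\F$ is compact, properness. An element $(g,S)$ is determined by $g$ and its source $(s(g),g^{-1}S)$. If $U\subseteq G$ is open or compact, then $\{x:G^x\cap U\neq\emptyset\}=r(U)$ is $\sigma$-compact. So $x\mapsto G^x$ is Borel, and hence so are $\iota$ and $\iota'$.

If units $(x_n,S_n)$ of $H$ converge to the range of $(g,S)$, then there are $g_n\in S_n$ with $g_n\to g$, and $(g_n,S_n)\to(g,S)$. So the range map of $H$ is open, and Theorem~\ref{thm:haar} gives a Haar system $\lambda$ on $H$. The images of the measures $\lambda^{(x,S)}$ under the maps $(g,S)\mapsto(g,S,T)$ form a Haar system on $H'$ with the stated property. Its continuity follows by extending functions from $H'$ to $H\times\F$.
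\end{proof}

We fix these Haar systems. If $\Psi\in\Gamma_c(H;\B)$ is positive definite, then so is $\Psi\circ\iota$, but it need not be continuous. We shall replace it by a continuous section that is nearly positive definite, while preserving finitely many inequalities of the following kind.

\begin{definition}
A \emph{test} consists of a compact metrizable space $Y$ and a rule $q$ assigning a function $q(\Phi)\colon Y\to\mathbb R$ to every section $\Phi$ of $\B$, continuous or not. We require that $q(\Phi)(y)$ is convex in $\Phi$, that $q(\Phi)$ is upper semicontinuous when $\Phi$ is continuous, and that
\begin{equation}\label{eq:test}
|q(\Phi)(y)-q(\Phi')(y)|\le M\sum_{i=1}^l\|\Phi(\gamma_i(y))-\Phi'(\gamma_i(y))\|
\end{equation}
for some constant $M$ and continuous maps $\gamma_1,\dots,\gamma_l\colon Y\to G$. A section $\Phi$ \emph{passes} the test if $\sup_Yq(\Phi)<0$.
\end{definition}

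We need a standard form of the minimax principle.

\begin{lemma}\label{lem:minimax}
Let $Y$ be compact and metrizable, let $\C$ be a convex set, and for $c\in\C$ let $q_c\colon Y\to\mathbb R$ be upper semicontinuous, with $q_c(y)$ convex in $c$. Suppose that for each probability measure $m$ on $Y$ there is $c$ with $\int q_c\,dm<0$. Then $\sup_Yq_c<0$ for some $c$.
\end{lemma}

\begin{proof}
The set $O$ of $F\in C(Y,\mathbb R)$ such that $F>q_c$ everywhere for some $c$ is open and convex. If the conclusion fails, $O$ is disjoint from the cone $\{F\le0\}$. The Hahn--Banach theorem then gives a probability measure $m$ with $\int F\,dm\ge0$ for all $F\in O$. Each $q_c$ is the limit of a decreasing sequence in $O$, so $\int q_c\,dm\ge0$ for all $c$. This contradicts the hypothesis.
\end{proof}

A \emph{sum of squares} is a finite sum of sections $\zeta^**\zeta$ with $\zeta\in\Gamma_c(H;\B)$.

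\begin{proposition}\label{prop:descent}
Let $\Psi\in\Gamma_c(H;\B)$ be a sum of squares, let $\eps>0$, and suppose that $\Psi\circ\iota$ passes finitely many given tests. Then there are $\Phi\in\Gamma_c(G;\B)$ passing these tests and a sum of squares $\Psi'\in\Gamma_c(H;\B)$ such that $\|\Psi'-\Phi\circ\pi\|_\infty<\eps$.
\end{proposition}

\begin{proof}
The section $\Psi\circ\pi_2$ is positive definite and lies in $\Gamma_c(H';\B)$. Lemma~\ref{lem:square} gives $\omega\in\Gamma_c(H';\B)$ with $\|\omega^**\omega-\Psi\circ\pi_2\|_\infty<\eps/2$. Put $\zeta_0=\omega\circ\iota'$ and $\Phi_0=\Psi\circ\iota$. By Lemma~\ref{lem:H}, $\zeta_0$ is continuous on each source fibre of $H$, and
\[
(\zeta_0^**\zeta_0)(h):=\int\zeta_0(k)^*\zeta_0(kh)\,d\lambda_{r(h)}(k)=(\omega^**\omega)(\iota'(h)).
\]
So \eqref{eq:maps} gives
\begin{equation}\label{eq:borel}
\|\zeta_0^**\zeta_0-\Phi_0\circ\pi\|_\infty<\eps/2 .
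\end{equation}
Thus $\zeta_0$ and $\Phi_0$ have all the required properties except continuity.

Choose compact neighbourhoods $K\subseteq H$ of $\pi_1(\supp\omega)$ and $L\subseteq G$ of $\pi(\supp\Psi)$. Let $\C$ be the convex set of pairs $c=(\Psi',\Phi)$, where $\Phi\in\Gamma_c(G;\B)$ is supported in $L$ and $\Psi'$ is a sum of squares of sections supported in $K$. Both $\Psi'$ and $\Phi\circ\pi$ vanish off the compact set $Y_0=K^{-1}K\cup\pi^{-1}(L)$. Let $(Y_t,q_t)$, $1\le t\le p$, be the given tests. On $Y=Y_0\sqcup\dots\sqcup Y_p$ define
\[
q_c(h)=\|\Psi'(h)-\Phi(\pi(h))\|-\eps\quad(h\in Y_0),\qquad q_c|_{Y_t}=q_t(\Phi)\quad(t\ge1).
\]
It suffices to verify the hypothesis of Lemma~\ref{lem:minimax}.

Let $m$ be a probability measure on $Y$. Let $m_G$ be the sum of the image of $m|_{Y_0}$ under $\pi$ and the images of the measures $m|_{Y_t}$ under the maps $\gamma_i$ of \eqref{eq:test}. Define a finite measure on $H$ by
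\[
m_H(f)=\int_{Y_0}\int1_K(k)1_K(kh)\bigl(f(k)+f(kh)\bigr)\,d\lambda_{r(h)}(k)\,dm(h).
\]
By Lusin's theorem there is an increasing sequence of compact subsets of $H$, with $m_H$-conull union, on each of which $\iota'$, and hence $\zeta_0$, is continuous. Extend these restrictions of $\zeta_0$ by \ref{B1}, and multiply by a cut-off supported in $K$ and equal to $1$ on $\pi_1(\supp\omega)$. We obtain uniformly bounded $\zeta_n\in\Gamma_c(H;\B)$, supported in $K$, such that for $m_H$-almost every $k$ we have $\zeta_n(k)=\zeta_0(k)$ for all large $n$. In the same way we obtain uniformly bounded $\Phi_n\in\Gamma_c(G;\B)$, supported in $L$, which eventually agree with $\Phi_0$ at $m_G$-almost every point.

Put $c_n=(\zeta_n^**\zeta_n,\Phi_n)$. Dominated convergence shows that $(\zeta_n^**\zeta_n)(h)\to(\zeta_0^**\zeta_0)(h)$ for $m$-almost every $h\in Y_0$. By \eqref{eq:borel}, \eqref{eq:test} and the hypothesis on $\Phi_0$, the functions $q_{c_n}$ are uniformly bounded above, and there is $\eta>0$ with $\limsup_nq_{c_n}\le-\eta$ almost everywhere. By Fatou's lemma, $\int q_{c_n}\,dm<0$ for large $n$.
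\end{proof}

We apply this proposition to the bundles $M_N(\B)$. Let $\E$ be the space of finitely nonzero sequences $\xi=(\xi^l)$ in $\Gamma_c(H;\B)$, and put $[\xi,\eta]=\sum_l(\xi^l)^**\eta^l$. The sums of squares in $\Gamma_c(H;M_N(\B))$ are exactly the \emph{Gram matrices} $([\xi_i,\xi_j])_{i,j\le N}$ with $\xi_i\in\E$: given $\sum_l\zeta_l^**\zeta_l$, form $\xi_i$ by stacking the $i$th columns of the $\zeta_l$. For a unit $z$ of $H$, we regard $\xi_z=(\xi^l_z)$ as an element of the Hilbert module $\ell^2\otimes E(z)$. Then \eqref{eq:coef} holds for $\xi,\eta\in\E$, with $[\xi,\eta]$ in place of $f^**f'$.

\begin{lemma}\label{lem:new}
Let $\xi\in\E$, $f\in\Gamma_c(G;\B)$ and $\eps>0$.
\begin{enumerate}[label=\upshape(\alph*)]
\item Every compact $K\subseteq G$ is a finite union of compact sets $Y$, for each of which there is $\eta\in\E$ with $\|\xi_{r(h)}\cdot f(\pi(h))-\eta_{s(h)}\|\le\eps$ for all $h\in\pi^{-1}(Y)$.
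\item There is $\eta\in\E$ with $\|[\eta,\eta](z)-f(\pi(z))^*f(\pi(z))\|\le\eps$ for every unit $z$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $F(h)=\xi_{r(h)}\cdot f(\pi(h))$, and let $K'$ be a compact neighbourhood of $K$. By \eqref{eq:coef}, $\|F(h)-F(k)\|$ is upper semicontinuous on the compact set of pairs $h,k\in\pi^{-1}(K')$ with $s(h)=s(k)$. It vanishes when $\pi(h)=\pi(k)$, since then $h=k$. So there is $\delta>0$ such that it is less than $\eps$ when $d(\pi(h),\pi(k))\le\delta$.

Write $K$ as a finite union of compact sets $Y$, each admitting $\chi\in C_c(G)^+$ with $\chi=1$ on $Y$ and with support in $K'$ of diameter at most $\delta$. The continuous function $c(z)=\lambda_z(\chi\circ\pi)$ has a lower bound $c_0>0$ on the compact set $s(\pi^{-1}(Y))$. Put
\[
e(k)=\frac{\chi(\pi(k))\,f(\pi(k))}{\max\{c(s(k)),c_0\}},\qquad\eta=(\xi^l*e)_l .
\]
If $h\in\pi^{-1}(Y)$ and $z=s(h)$, then $\eta_z=c(z)^{-1}\int\chi(\pi(k))F(k)\,d\lambda_z(k)$. This is an average of vectors within $\eps$ of $F(h)$.

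(b) Define the functions $u_\rho$ on $H$ as we did on $G$. By upper semicontinuity and compactness, for small $\rho$ we have $\|f(\pi(h))^*f(\pi(h))-f(\pi(s(h)))^*f(\pi(s(h)))\|<\eps$ on $\supp u_\rho$. The single section $\eta(h)=(u_\rho(h)/\lambda_{s(h)}(u_\rho))^{1/2}f(\pi(h))$ then works.
\end{proof}

For a matrix $\Phi=(\Phi_{ij})$ of sections of $\B$ and $b\in B(g)$, define
\[
\Delta_{ij}(\Phi;b)=b^*\Phi_{ii}(r(g))b-b^*\Phi_{ij}(g)-\Phi_{ji}(g^{-1})b+\Phi_{jj}(s(g)).
\]
If $\Psi$ is the Gram matrix of $(\xi_i)$ and $h=\iota(g)$, then \eqref{eq:coef} gives
\begin{equation}\label{eq:Delta}
\|\Delta_{ij}(\Psi\circ\iota;b)\|=\|(\xi_i)_{r(h)}\cdot b-(\xi_j)_{s(h)}\|^2 .
\end{equation}

\begin{proposition}\label{prop:matrix}
There are continuous sections $\Phi_{ij}$ of $\B$, for $i,j\ge1$, such that:
\begin{enumerate}[label=\upshape(\alph*)]
\item $\Phi_{ij}(g)^*=\Phi_{ji}(g^{-1})$, and $\sum_{k,l}b_k^*\Phi_{i_ki_l}(g_kg_l^{-1})b_l\ge0$ for all $x\in X$ and all finite families of indices $i_k$ and elements $g_k\in G_x$, $b_k\in B(g_k)$;
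\item for all $i$ and $g$, we have $\inf_j\|\Delta_{ij}(\Phi;b)\|=0$ for all $b$ in a dense subset of $B(g)$;
\item $\clsp\{\Phi_{ii}(x):i\ge1\}=A(x)$ for all $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a countable subset of $\Gamma_c(G;\B)$ with dense values in each fibre. Choose a sequence $(i_n,f_n)$ with $i_n\le n$ in which every pair consisting of a positive integer and a member of this subset occurs infinitely often. We construct integers $N_n\ge n$, Gram matrices $\Psi^n$ of size $N_n$, and sections $\Phi^n\in\Gamma_c(G;M_{N_n}(\B))$ with
\begin{equation}\label{eq:ind}
\|\Psi^n-\Phi^n\circ\pi\|_\infty<2^{-n}.
\end{equation}
Start with $N_1=1$, $\Psi^1=0$ and $\Phi^1=0$.

Suppose that $\Psi^n$ is the Gram matrix of $\xi_1,\dots,\xi_{N_n}$. Apply Lemma~\ref{lem:new} to $\xi_{i_n}$, $f_n$, $K_n$ and $\eps=2^{-n-1}$. Append the vectors from part (a) to the list as $\xi_j$, $N_n<j<N$, with corresponding sets $Y_j$, and append the vector from part (b) as $\xi_N$. Put $N_{n+1}=N$, and let $\Psi$ be the Gram matrix of the enlarged list. The following conditions on a section $\Phi$ of $M_N(\B)$ are tests:
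\begin{align}
\sup_{g\in K_n}\|\Phi_{ij}(g)-\Phi^n_{ij}(g)\|&<2^{-n}\qquad(i,j\le N_n),\label{eq:t1}\\
\sup_{g\in Y_j}\|\Delta_{i_nj}(\Phi;f_n(g))\|&<2^{-n}\qquad(N_n<j<N),\label{eq:t2}\\
\sup_{x\in X\cap K_n}\|\Phi_{NN}(x)-f_n(x)^*f_n(x)\|&<2^{-n}.\label{eq:t3}
\end{align}
The section $\Psi\circ\iota$ passes them, by \eqref{eq:ind}, \eqref{eq:Delta} and Lemma~\ref{lem:new}. Proposition~\ref{prop:descent} gives $\Phi^{n+1}$ passing them and a Gram matrix $\Psi^{n+1}$ such that \eqref{eq:ind} holds at stage $n+1$.

By \eqref{eq:t1}, each sequence $(\Phi^n_{ij})_n$ converges uniformly on compact sets to a continuous section $\Phi_{ij}$, and
\begin{equation}\label{eq:tail}
\|\Phi_{ij}(g)-\Phi_{ij}^{n+1}(g)\|\le2^{-n}\qquad(g\in K_n,\ i,j\le N_{n+1}).
\end{equation}
By \eqref{eq:ind}, $\Phi_{ij}$ is also the pointwise limit of $\Psi^n_{ij}\circ\iota$. So (a) follows from \eqref{eq:coef}.

If $K_n$ contains $g$, $g^{-1}$, $r(g)$ and $s(g)$, then \eqref{eq:t2} and \eqref{eq:tail} give $j$ with
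\[
\|\Delta_{i_nj}(\Phi;f_n(g))\|\le2^{-n}\bigl(1+(1+\|f_n(g)\|)^2\bigr).
\]
Each pair $(i,f)$ recurs infinitely often, so (b) holds. In the same way, \eqref{eq:t3} and \eqref{eq:tail} show that each $f_n(x)^*f_n(x)$ is a limit of diagonal entries of $\Phi(x)$. This proves (c).
\end{proof}

We can now build the module that replaces the square-integrable sections. A \emph{$\B$-module} is a Banach bundle $V\to X$ of Hilbert $A(x)$-modules, with continuous inner product, together with a continuous bilinear multiplication $V(r(g))\times B(g)\to V(s(g))$ that extends the module structures and satisfies
\begin{equation}\label{eq:module}
(v\cdot b)\cdot b'=v\cdot(bb'),\qquad\langle v\cdot b,w\cdot c\rangle=b^*\langle v,w\rangle c
\end{equation}
for $b,c\in B(g)$ and $b'$ composable with $b$.

\begin{proposition}\label{prop:module}
The bundle of standard Hilbert modules $\ell^2\otimes A(x)$ has the structure of a $\B$-module.
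\end{proposition}

\begin{proof}
We apply the GNS construction to the matrix $\Phi$ of Proposition~\ref{prop:matrix}. For $x\in X$, form the algebraic direct sum of the spaces $B(g)$ over all $i\ge1$ and $g\in G_x$, and write $(i,b)$ for $b$ placed in the summand $(i,g)$. By Proposition~\ref{prop:matrix}(a),
\[
\langle(i,b),(j,c)\rangle=b^*\Phi_{ij}(gh^{-1})c\qquad(b\in B(g),\ c\in B(h))
\]
defines an $A(x)$-valued semi-inner product. Let $V(x)$ be the separated completion. The multiplication $(i,b)\cdot c=(i,bc)$ satisfies \eqref{eq:module}. So $\|v\cdot c\|\le\|v\|\|c\|$, and the multiplication extends to the completions.

If $(e_n)$ is an approximate identity of $A(x)$, then $(i,e_n)$ is a Cauchy sequence. Its limit $v_i(x)$ satisfies $\langle v_i(x),v_j(x)\rangle=\Phi_{ij}(x)$. For $b\in B(g)$ we have $v_i(r(g))\cdot b=(i,b)$ and
\begin{equation}\label{eq:dist}
\|v_i(r(g))\cdot b-v_j(s(g))\|^2=\|\Delta_{ij}(\Phi;b)\|.
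\end{equation}
By Proposition~\ref{prop:matrix}(b), every $(i,b)$ is thus a limit of vectors $v_j(s(g))$. So the span of the sections $v_j$ is fibrewise dense, and \ref{B2} makes $V$ a Banach bundle. Its inner product is continuous by \ref{B3}. Now let $f\in\Gamma_c(G;\B)$ and put $b=f(g)$ in \eqref{eq:dist}. The right side is upper semicontinuous in $g$, and can be made arbitrarily small at a given point by the choice of $j$. By \ref{B3}, the map $g\mapsto v_i(r(g))\cdot f(g)$ is continuous, and hence so is the multiplication. Thus $V$ is a $\B$-module. By \ref{B3} again, so is $\ell^2\otimes V$.

The algebra $A$ is separable. The Hilbert $A$-module $\V=\Gamma_0(X;V)$ is countably generated, and it is full by Proposition~\ref{prop:matrix}(c). For a full countably generated Hilbert module over a $\sigma$-unital $C^*$-algebra there is a unitary $\ell^2\otimes\V\cong\ell^2\otimes A$ \cite[Proposition~7.4]{Lan}. This unitary is $C_0(X)$-linear, so it induces an isomorphism of the corresponding bundles of Hilbert modules. We transport the multiplication along it.
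\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a second-countable locally compact Hausdorff groupoid, let $\B$ be a separable upper-semicontinuous Fell bundle over $G$, and let $\A$ be its restriction to the unit space. Then there is a partial action $\alpha$ of $G$ on $\K\otimes\A$, with ideals $D_g=\K\otimes I_g$, such that
\[
\K\otimes\B\cong(\K\otimes\A)\rtimes_\alpha G
\]
as Fell bundles over $G$. It is an action if and only if $\B$ is saturated.
\end{theorem}

\begin{proof}
Give $V(x)=\ell^2\otimes A(x)$ the multiplication $v\cdot b$ of Proposition~\ref{prop:module}. We regard elements of $V(x)$ as columns and write matrix products without a dot. Thus $w^*v=\langle w,v\rangle$, and the matrices $vbw^*$ with $v\in V(r(g))$, $b\in B(g)$ and $w\in V(s(g))$ have dense span in $\K\otimes B(g)$. Define
\[
R_g(vbw^*)=v(w\cdot b^*)^*\in\K\otimes A(r(g)),\qquad S_g(vbw^*)=(v\cdot b)w^*\in\K\otimes A(s(g)).
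\]
By \eqref{eq:module}, $R_g(y)R_g(y')^*=yy'^*$ for such matrices $y,y'$. So $R_g$ extends to a well-defined linear isometry on $\K\otimes B(g)$. The closed span of $V(s(g))\cdot B(g)^*$ is $V(r(g))I_g$: it contains $v\cdot(cb^*)=(v\cdot c)\cdot b^*$ for $b,c\in B(g)$, and $B(g)^*=B(g)^*I_g$. Hence $R_g$ has range $D_g$. Since $S_g(y)=R_{g^{-1}}(y^*)^*$, the map $S_g$ is an isometry onto $D_{g^{-1}}$. So $\alpha_g=R_gS_g^{-1}$ is a linear isometry of $D_{g^{-1}}$ onto $D_g$, given by
\begin{equation}\label{eq:alpha}
\alpha_g\bigl((v\cdot b)w^*\bigr)=v(w\cdot b^*)^* .
\end{equation}
The elements $(v\cdot b)(v'\cdot c)^*$ with $b,c\in B(g)$ have dense span in $D_{g^{-1}}$, and $\alpha_g$ sends them to $vbc^*v'^*$. Together with \eqref{eq:module}, this shows that $\alpha_g$ preserves adjoints and products. Clearly $\alpha_x$ is the identity for $x\in X$.

Let $s(g)=r(h)$. The ideal $D_{g^{-1}}\cap D_h=D_{g^{-1}}D_h$ is the closed span of the elements $T=(v\cdot b)(w\cdot c^*)^*$ with $b\in B(g)$ and $c\in B(h)$. By \eqref{eq:alpha}, $\alpha_h^{-1}(T)=(v\cdot bc)w^*$. This lies in $D_{(gh)^{-1}}$, and
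\[
\alpha_{gh}(\alpha_h^{-1}(T))=v(w\cdot c^*b^*)^*=\alpha_g(T).
\]
So $\alpha_{gh}$ extends $\alpha_g\circ\alpha_h$.

View $R$ and $S$ as bundle maps from $\K\otimes\B$ into $r^*(\K\otimes\A)$ and $s^*(\K\otimes\A)$. They send the sections $g\mapsto v(r(g))f(g)w(s(g))^*$, where $v,f,w$ are continuous sections, to continuous sections. So they are continuous by \ref{B3}. A continuous fibrewise linear isometry is a homeomorphism onto its image. Indeed, if $Ry_i\to Ry$, with $y_i$ over $g_i$, and $F$ is a continuous section through $y$, then $\|y_i-F(g_i)\|=\|Ry_i-RF(g_i)\|\to0$, so $y_i\to y$. It follows that $(g,T)\mapsto\alpha_g(T)$ is continuous. The sections $RF$ pass through every element of every $D_g$. Thus $\alpha$ is a partial action.

For $y=vbw^*$ over $g$ and $y'=v'cw'^*$ over $h$, we have $yy'=v\,b\langle w,v'\rangle c\,w'^*$, and
\begin{align*}
\alpha_g\bigl(\alpha_g^{-1}(R_gy)\,R_hy'\bigr)&=\alpha_g\bigl((v\cdot b\langle w,v'\rangle)(w'\cdot c^*)^*\bigr)\\
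&=v\bigl(w'\cdot(b\langle w,v'\rangle c)^*\bigr)^*=R_{gh}(yy').
\end{align*}
Also $\alpha_g^{-1}((R_gy)^*)=(S_gy)^*=R_{g^{-1}}(y^*)$. So $R$ is an isomorphism of $\K\otimes\B$ onto $(\K\otimes\A)\rtimes_\alpha G$. The last assertion holds because $D_g=\K\otimes I_g$.
\end{proof}

In the saturated case with open range map we recover the conclusions of \cite{IKSW}, and the Haar system is now part of the conclusion.

\begin{corollary}
In Theorem~\ref{thm:main}, suppose that $r$ is open and $\B$ is saturated. Then $G$ has a Haar system, and $\B$ is equivalent to $(\K\otimes\A)\rtimes_\alpha G$ in the sense of \cite[Definition~6.1]{MW}. For every Haar system, $C^*(G;\B)$ and $C^*_{\red}(G;\B)$ are Morita equivalent to the full and reduced crossed products of $\alpha$, respectively.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:haar}. Under matrix operations the bundle of columns $\ell^2\otimes\B$ is a $(\K\otimes\B)$--$\B$ equivalence. Equivalent saturated separable Fell bundles have Morita equivalent full $C^*$-algebras \cite[Theorem~6.4]{MW} and reduced $C^*$-algebras \cite[Theorem~14]{SW}.
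\end{proof}

Our last application concerns twists, that is, central extensions $X\times\T\to\Sigma\to G$ in which $\Sigma\to G$ is a principal $\T$-bundle. It says that every twist is pulled back from the projective unitary group, whether or not $r$ is open.

\begin{corollary}
Let $\Sigma$ be a twist over a second-countable locally compact Hausdorff groupoid $G$. Then there is a strongly continuous homomorphism $U\colon\Sigma\to U(\ell^2)$ with $U(z\sigma)=zU(\sigma)$ for $z\in\T$. In particular, for every continuous $\T$-valued $2$-cocycle $c$ on $G$ there is a strongly continuous map $W\colon G\to U(\ell^2)$ with $W(g)W(h)=c(g,h)W(gh)$.
\end{corollary}

\begin{proof}
Identify $\Sigma$ with the unit vectors in the associated Fell line bundle $\B$. Here $A(x)=\mathbb C$, so Proposition~\ref{prop:module} makes $X\times\ell^2$ a $\B$-module. Put $U(\sigma)v=\overline{\bar v\cdot\sigma^*}$, where the bar denotes entrywise conjugation. By \eqref{eq:module}, $U$ is a homomorphism into the unitary group, and $U(z\sigma)=zU(\sigma)$. It is strongly continuous because the multiplication is continuous. For the last claim, compose $U$ with the canonical section of the twist defined by $c$.
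\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF} F. Abadie, A. Buss and D. Ferraro, \emph{Morita enveloping Fell bundles}, Bull. Braz. Math. Soc. \textbf{50} (2019), 3--35.

\bibitem{BBD} S. Beckus, J. Bellissard and G. De Nittis, \emph{Spectral continuity for aperiodic quantum systems I. General theory}, arXiv:1709.00975.

\bibitem{Bla} \'E. Blanchard, \emph{D\'eformations de $C^*$-alg\`ebres de Hopf}, Bull. Soc. Math. France \textbf{124} (1996), 141--215.

\bibitem{Bun} M. R. Buneci, \emph{A second countable locally compact transitive groupoid without open range map}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3603--3610.

\bibitem{BHM} A. Buss, R. Holkar and R. Meyer, \emph{A universal property for groupoid $C^*$-algebras. II. Fell bundles}, arXiv:2604.04397.

\bibitem{BM} A. Buss and R. Meyer, \emph{Inverse semigroup actions on groupoids}, Rocky Mountain J. Math. \textbf{47} (2017), 53--159.

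\bibitem{BMZ} A. Buss, R. Meyer and C. Zhu, \emph{A higher category approach to twisted actions on $C^*$-algebras}, Proc. Edinb. Math. Soc. \textbf{56} (2013), 387--426.

\bibitem{Dei} A. Deitmar, \emph{On Haar systems for groupoids}, Z. Anal. Anwend. \textbf{37} (2018), 269--275.

\bibitem{Duw} A. Duwenig, \emph{The imprimitivity Fell bundle}, arXiv:2311.15021.

\bibitem{Exe97} R. Exel, \emph{Twisted partial actions: a classification of regular $C^*$-algebraic bundles}, Proc. London Math. Soc. \textbf{74} (1997), 417--443.

\bibitem{Exe17} R. Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Amer. Math. Soc., 2017.

\bibitem{Fel} J. M. G. Fell, \emph{A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space}, Proc. Amer. Math. Soc. \textbf{13} (1962), 472--476.

\bibitem{God} R. Godement, \emph{Les fonctions de type positif et la th\'eorie des groupes}, Trans. Amer. Math. Soc. \textbf{63} (1948), 1--84.

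\bibitem{IKSW} M. Ionescu, A. Kumjian, A. Sims and D. P. Williams, \emph{A stabilization theorem for Fell bundles over groupoids}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 79--100; arXiv:1512.06046.

\bibitem{Ish} Y. Ishiki, \emph{The topology of Gromov--Hausdorff space}, arXiv:2609.09639.

\bibitem{Kum} A. Kumjian, \emph{Fell bundles over groupoids}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1115--1125.

\bibitem{LaL} S. M. LaLonde, \emph{Some consequences of the stabilization theorem for Fell bundles over exact groupoids}, arXiv:1710.03808.

\bibitem{Lan} E. C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge Univ. Press, 1995.

\bibitem{Muh} P. S. Muhly, \emph{Bundles over groupoids}, Contemp. Math. \textbf{282} (2001), 67--82.

\bibitem{MW} P. S. Muhly and D. P. Williams, \emph{Equivalence and disintegration theorems for Fell bundles and their $C^*$-algebras}, Dissertationes Math. \textbf{456} (2008), 1--57.

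\bibitem{PR} J. A. Packer and I. Raeburn, \emph{Twisted crossed products of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 293--311.

\bibitem{Ren91} J. Renault, \emph{The ideal structure of groupoid crossed product $C^*$-algebras}, J. Operator Theory \textbf{25} (1991), 3--36.

\bibitem{Ren15} J. Renault, \emph{Topological amenability is a Borel property}, Math. Scand. \textbf{117} (2015), 5--30.

\bibitem{SW} A. Sims and D. P. Williams, \emph{An equivalence theorem for reduced Fell bundle $C^*$-algebras}, New York J. Math. \textbf{19} (2013), 159--178.

\bibitem{Wei} A. Weil, \emph{L'int\'egration dans les groupes topologiques et ses applications}, Hermann, 1940.

\bibitem{Wil07} D. P. Williams, \emph{Crossed products of $C^*$-algebras}, Amer. Math. Soc., 2007.

\bibitem{Wil16} D. P. Williams, \emph{Haar systems on equivalent groupoids}, Proc. Amer. Math. Soc. Ser. B \textbf{3} (2016), 1--8.

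\end{thebibliography}

\end{document}
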